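# Plane Constrained Spanners of Degree $c+4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a finite point set $P$ together with non-crossing segments $S$ that join points of $P$, at most $c$ of them meeting at any point. We construct a plane $19.01$-spanner of the visibility graph $\mathit{Vis}(P,S)$ with maximum degree $c+4$. The best previous bound was $c+6$. The same construction lowers the degree bound among polygonal obstacles from 7 to 5. Without constraints, it lowers the best known spanning ratio of a plane spanner of degree 4 from 20 to 19.01. We also show that no degree below $\max\{3,c+2\}$ is possible with bounded spanning ratio, even if edges may cross.

## 1 Introduction

In a geometric graph, the vertices are points of the plane and each edge is a straight segment, weighted by its Euclidean length. The graph is *plane* when no two edges cross. A subgraph $H$ of $G$ is a *$t$-spanner* of $G$ if distances in $H$ exceed those in $G$ by a factor of at most $t$, and the least such $t$ is its *spanning ratio*. It is enough to check this for the endpoints of each edge of $G$. We refer to [7, 12] for background.

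We study spanners whose edges must avoid obstacles. Let $P$ be a finite point set, and let $S$ be a set of pairwise non-crossing segments with endpoints in $P$, called *constraints*. The *visibility graph* $\mathit{Vis}(P,S)$ joins two points whenever the segment between them crosses no constraint. We write $c(v)$ for the number of constraints at $v$ and put $c=\max_v c(v)$.

Clarkson [8] gave sparse spanners of visibility graphs, Das [9] gave spanners of bounded degree, and Bose and Keil [6] showed that the constrained Delaunay triangulation is a plane spanner. Bose, Fagerberg, van Renssen and Verdonschot [5] achieved planarity and bounded degree together. Extending the work of Bonichon et al. [3], they built a plane 6-spanner of degree $c+6$. Van Renssen and Wong [11] obtained a plane 6-spanner of degree 7 among disjoint polygonal obstacles. Without constraints, Bonichon, Kanj, Perković and Xia [4] reached degree 4, and Kanj, Perković and Türkoğlu [10] reduced the spanning ratio for that degree to 20. Degree 3 is known only in special cases [1, 10].

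Bose et al. [5] asked whether their degree bound can be lowered, and whether the degree-4 methods extend to constraints. We answer both questions positively. We construct a plane $19.01$-spanner of $\mathit{Vis}(P,S)$ in which every vertex $v$ has degree at most $c(v)+4$ (Theorem 1). Compared with [5] and [11], the smaller degree costs a larger spanning ratio. Compared with [10], the degree is the same and the ratio is smaller. We also prove a lower bound of $\max\{3,c+2\}$ on the degree (Theorem 3), but we do not close the gap between the two bounds.

The outline of the construction is due to Kanj et al. [10]. From them we take the preference for one of the three edge directions, the charging of edges to four sectors, the greedy choice among the edges of the other two directions, and the use of shortcuts. We run the greedy choice on a larger set of edges and place the shortcuts at successive minima of length. This gives every edge of the constrained half-$\theta_6$-graph a short replacement path built from nearby empty triangles, so constraints never interfere. A weighted form of the spanning proof of [5] then finishes the argument.

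## 2 Preliminaries

As in [5], we assume that no three points are collinear and that no two lie on a line of direction $0^\circ$, $60^\circ$ or $120^\circ$. The second condition can be arranged by a rotation. Let $e,e',e''$ be the unit vectors in these three directions, so that $e''=e'-e$. The vector $\alpha e+\beta e'$ has *coordinates* $(\alpha,\beta)$ and *norm* $\max\{|\alpha|,|\beta|,|\alpha+\beta|\}$. We write $\|uv\|$ for the norm of $v-u$. It is at least the Euclidean length $|uv|$.

The three directions divide the plane around a vertex $u$ into six cones. Counterclockwise from $e$, these are $\overline C_1,C_0,\overline C_2,C_1,\overline C_0,C_2$, and we add a superscript to indicate the apex. The cones $C_i$ are *positive*. The norm equals $\alpha$ in $C_2$, $\alpha+\beta$ in $\overline C_1$, and $\beta$ in $C_0$. For $w\in C_i^u$, the *canonical triangle* $T_{uw}$ consists of the points of $C^u_i$ within norm $\|uw\|$ of $u$.

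We need to distinguish the two sides of a constraint, so we cut the plane open along $S$. A vertex with $c(v)\ge1$ splits into $c(v)$ *corners*, one for each angle between consecutive constraints. Any other vertex has a single corner. A constraint becomes two *links*, one on each side, and every other edge of $\mathit{Vis}(P,S)$ is a single link. Each link joins two corners. Until Theorem 1, we treat corners as separate vertices. A polygon is *empty* if its interior contains no point of $P$ and meets no constraint.

A *subcone* is a connected piece of a cone within a corner. In each positive subcone of $u$ that contains a link, take the link $uw$ of least norm and call it an *arc* $u\to w$. The arc has *color* $i$ if $w\in C_i^u$. After the corners are glued back together, the arcs form the constrained half-$\theta_6$-graph of [5], which generalizes the graph of [2]. We use two results from [5].

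**Lemma 1** ([5, Lemma 1]). *Let $xy$ and $xz$ be links that enclose an angle less than $180^\circ$ within the corner $x$. Take the convex hull of $y$, $z$ and the points of $P$ inside triangle $xyz$. Its boundary facing $x$ is a chain of links from $y$ to $z$, and the polygon bounded by this chain, $xy$ and $xz$ is empty.*

In particular, every vertex of the chain has a link to $x$ within this polygon.

**Lemma 2** ([5, Lemma 3]). *No two arcs cross.*

We group the cones into four *sectors*: the upper sector $C_0$, the lower sector $\overline C_0$, the right sector $C_2\cup\overline C_1$, and the left sector $\overline C_2\cup C_1$. Each of the last two includes the ray between its cones. A *slot* is a connected piece of a sector within a corner. The corners of a vertex $v$ have $c(v)+4$ slots in total.

Left and right slots are called *side slots*. Every slot contains at most one outgoing arc. The incoming arcs of a slot form its *fan*, and their tails are the *members* of the fan. Upper slots have no incoming arcs and lower slots have no outgoing arc. All these notions are symmetric under reflection in a vertical line, so we usually describe right slots only.

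## 3 Fans in the Constrained Half-$\theta_6$-Graph

We first show that consecutive arcs of a slot span a triangle of arcs. For two incoming arcs, this is a version of [5, Lemma 4] that keeps track of the sides of constraints.

**Lemma 3.** *Let $y\to x$ be an arc in a right slot of $x$, and let $xz$ be the next arc clockwise in that slot, directed either way. Then triangle $xyz$ is empty and no arc meets its interior. Moreover, its side $yz$ is either an arc $z\to y$ of color 0 or an arc $y\to z$ of color 2. In both cases $\alpha_y<\alpha_z$ and $\beta_y>\beta_z$.*

*Proof.* Place the origin at $x$. Let $z=x_0,\dots,x_k=y$ be the chain of Lemma 1 and let $Q$ be its polygon. All $x_j$ satisfy $\alpha>0$ and $\alpha+\beta>0$.

No arc meets the interior of $Q$. By convexity of the hull, such an arc cannot reach the boundary of $Q$ on the chain at both ends. It would therefore cross $xy$ or $xz$, contradicting Lemma 2, or end at $x$ between these two consecutive arcs.

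Let $\theta_j$ be the direction of $x_j-x_{j-1}$. The chain turns clockwise, so $\theta_1>\dots>\theta_k>0^\circ$. If $\theta_k<60^\circ$, then $yx_{k-1}$ is a link of smaller norm than $yx$ in the same subcone of $C_1^y$, which is impossible. If $z\to x$ is an arc, the same argument at $z$ gives $\theta_1<180^\circ$. If $x\to z$ is an arc, then $z\in C_2^x$, and $\theta_1<180^\circ$ holds because the chain runs counterclockwise around $x$. Hence all $\theta_j$ lie between $60^\circ$ and $180^\circ$. Along the chain, $\alpha$ decreases and $\beta$ increases.

Suppose that $k>1$. If $x_1\in C_2^x$, then the link $xx_1$ has smaller norm than the arc $x\to z$ in the same subcone. Otherwise $x_1\in\overline C_1^x$. The angle of $Q$ at $x_1$ then contains the whole cone $C_1^{x_1}$. This cone contains a link to $x$, so it contains an arc, and that arc enters $Q$. Both cases are impossible, so $k=1$.

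Thus $y\in C_0^z$ or $z\in C_2^y$. Let $p$ be $z$ in the first case and $y$ in the second, and let $q$ be the other of the two. Suppose that the link $pq$ is not an arc. The arc $p\to s'$ in its subcone does not enter $Q$. So $s'$ lies in the part of $T_{pq}$ beyond $yz$, which is the triangle $\Delta$ with vertices $y$, $z$ and $(\alpha_z,\beta_y)$. Apply Lemma 1 to $ps'$ and $pq$, and let $s$ be the neighbor of $q$ on the chain. Then $s\in\Delta$, triangle $yzs$ is empty, and
$$\alpha_y<\alpha_s<\alpha_z,\qquad \beta_z<\beta_s<\beta_y .$$
Since $\beta_z/\alpha_z<\beta_y/\alpha_z<\beta_y/\alpha_y$, the triangle $\Delta$ lies in the angle $zxy$. The segment $yz$ is not a constraint, because the subcone of $pq$ extends beyond it. Hence $xs$ is a link.

If $s\in C_2^x$, this link has smaller norm than the arc $x\to z$. Otherwise $s\in\overline C_1^x$, so $s$ has an arc in $C_1^s$. By the displayed inequalities, this cone lies in the angle $ysz$, so the arc crosses $yz$ and enters $Q$. Both cases are again impossible. $\square$

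For a side slot of $x$, number the members of its fan $y_1,\dots,y_m$ by increasing height, and let $y_0$ be the head of its outgoing arc, if there is one. We call $(y_{j-1},y_j)$ a *step*. The step is *steep* if its arc has color 0, and *flat* otherwise. For $j\ge2$, a steep step increases the norm of the arc to $x$ and a flat step decreases it.

The definition of arcs is invariant under rotation by $120^\circ$, so Lemma 3 also applies to consecutive members of a lower fan. These are joined by an arc of color 1 or 2, which we call a *rim arc*.

The triangles spanned by consecutive arcs of a fan have pairwise disjoint interiors. Each belongs to only one fan, since only one of its vertices receives two of its three arcs.

**Lemma 4.** *The following hold for a right slot of $x$, and symmetrically for a left slot.*

- *(a) If the step $(y_{j-1},y_j)$ is steep, then $y_{j-1}$ is the leftmost member of a lower fan of $y_j$. If also $j\ge2$, then the slot of $y_{j-1}$ containing $y_{j-1}\to x$ has no incoming arc.*
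- *(b) If this step is flat and $j\ge2$, then its triangle covers the lower sector at $y_j$. Moreover, $y_j\to y_{j-1}$ is the first arc of the fan in the slot of $y_{j-1}$ containing $y_{j-1}\to x$.*
- *(c) If the step $(y_0,y_1)$ is flat, then $(x,y_1)$ is a flat step between two members of a fan of $y_0$.*

*In addition:*

- *(d) A rim arc $p\to q$ is the last arc of its fan at $q$, and the slot of $p$ containing it has no incoming arc.*

*Proof.* The triangles of Lemma 3 contain no arcs or constraints, so it suffices to read off their angles.

In (a), the angle at $y_j$ extends from $C_1$ into $\overline C_0$. For $j\geq2$, the angle at $y_{j-1}$ extends from $C_0$ to $C_1$ and covers $\overline C_2$. In (b), the angle at $y_j$ extends from $C_1$ to $C_2$, and the angle at $y_{j-1}$ extends from $\overline C_2$ into $C_1$. In (c), the arcs $x\to y_0$ and $y_1\to y_0$ are consecutive, $x$ is lower than $y_1$, and $y_1\to x$ has color 1. In (d), assume by symmetry that $q\in C_1^p$. The angle at $q$ extends from $\overline C_1$ into $C_0$, and the angle at $p$ covers $\overline C_2$. $\square$

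## 4 Bounding the Maximum Degree

We build a graph $H$ from four kinds of edges.

**Selected arcs.** An arc $y_j\to x$ of a side fan is a *candidate* if $j=m$ or the step $(y_j,y_{j+1})$ is steep. Go through all candidates in order of non-decreasing norm. *Select* a candidate if neither of its two slots already contains a selected arc. All selected arcs belong to $H$.

Suppose that a side fan of $x$ has a selected arc $y_s\to x$. A member $y_j$ with $j\le s$ is a *record* if $\|xy_j\|<\|xy_i\|$ for all $1\le i<j$. In particular, $y_1$ is a record. A fan without a selected arc has no records.

**Lemma 5.** *If $y_s\to x$ is selected, then $y_s$ is a record.*

*Proof.* Let $1\le j<s$, and let $y_h\to x$ be the first candidate with $h\ge j$. Then $h\le s$, and the steps from $y_j$ to $y_h$ are flat. If $h=s$, we are done. Otherwise, by Lemma 4(a), the arc $y_h\to x$ is alone in its slot at $y_h$. It was therefore rejected because $y_s\to x$ had already been selected. Hence $\|xy_s\|<\|xy_h\|\le\|xy_j\|$. $\square$

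**Rails.** Every flat step $(y_{j-1},y_j)$ with $j\ge2$ defines a *rail* $y_jy_i$. Here $y_i$ is the preceding record if $y_j$ is a record, and $i=j-1$ otherwise. Every record other than $y_1$ is reached by a flat step, so any two consecutive records are joined by a rail. We add the rail to $H$ unless the slot of $y_i$ containing $y_i\to x$ contains a selected arc.

The arc $y_i\to x$ itself is never selected. If $i=j-1$ it is not a candidate, and otherwise $i<s$.

If $i<j-1$, we call the rail a *shortcut*. In this case $y_{i+1}$ is not a record, so the step after $y_i$ is steep. By Lemma 4(a), the slot in question has no incoming arc, so the shortcut belongs to $H$. Together with Lemma 4(b), this gives:

> $(\ast)$ A rail that is not added to $H$ is the first arc of a fan that has a selected arc.

**Anchors.** In every lower fan, we add the arc of least norm to $H$. Its tail is the *anchor* of the fan. The anchor is the highest member, so no rim arc of the fan points to it.

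**Rim edges.** A member $q$ of a lower fan is a *pit* if it has two neighbors $p$ and $r$ in the fan, and the two rim arcs are $p\to q$ and $r\to q$, neither of them selected. For each pit we add the segment $pr$, which we also call a *shortcut*. We add every other unselected rim arc itself. A pit is lower than both of its neighbors, so no two pits are consecutive.

**Lemma 6.** *All edges of $H$ are links, and no two of them cross.*

*Proof.* By Lemma 2, we only need to consider shortcuts.

Let $y_jy_i$ be a shortcut in a side fan of $x$. For $i<h<j$ we have $\|xy_h\|>\|xy_i\|>\|xy_j\|$. So the shortcut crosses each arc $y_h\to x$, and it stays in the triangles of the fan between $y_i$ and $y_j$. The crossed arcs are not selected, and they are neither first nor last in their fan. By Lemma 4(b) and (d), they are neither rails nor rim arcs, so they are not in $H$.

The shortcut of a pit $q$ stays in the two triangles of the fan at $q$, because $q$ is lower than its neighbors. It crosses only the arc from $q$ to the apex of the fan. This arc is not in $H$, since $q$ is not the anchor.

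In both cases the crossed arcs lie strictly inside a subcone, so they are not constraints. The triangles are empty, so every shortcut is a link. Different shortcuts use different triangles and hence do not cross. $\square$

**Lemma 7.** *Each edge of $H$ can be charged to one slot at each of its ends so that no slot is charged twice.*

*Proof.* We charge as follows.

- A selected arc, or an arc from an anchor to the apex of its fan, is charged to the two slots that contain it.
- A rail $y_jy_i$ in a fan of $x$ is charged to the lower slot of $y_j$ and to the slot of $y_i$ containing $y_i\to x$.
- An unselected rim arc $p\to q$, where $q$ is not a pit, is charged to the slot of $p$ containing it and to the upper slot of $q$ containing its arc in the lower fan.
- The shortcut $pr$ of a pit $q$ is charged to the slots of $p$ and $r$ that contain $p\to q$ and $r\to q$.

*Upper slots.* The arc in an upper slot of $q$ belongs to one lower fan. If $q$ is the anchor of that fan, no rim arc of the fan points to $q$, so the slot is charged once. Otherwise it is charged by at most one rim arc, since two would make $q$ a pit.

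*Lower slots.* If a lower slot is charged by a rail, then by Lemma 4(b) it is covered by the triangle of that step. It then has no fan and is charged by no other rail. Any other lower slot is charged only for its anchor.

*Side slots.* A side slot contains at most one selected arc. If it is charged by a rail, then it contains no selected arc, and its outgoing arc is not last in its fan. If it is charged by a rim edge, then its outgoing arc is unselected and, by Lemma 4(d), is last in its fan and alone in the slot. So the three kinds of charge exclude one another.

An arc is a rim arc of at most one fan, since the corresponding triangle lies above it. Finally, a member $y_i$ is the lower end of at most one rail of its fan. If the step after $y_i$ is flat, that rail can only come from $y_{i+1}$. If the step is steep, it can only come from the next record. $\square$

## 5 Bounding the Spanning Ratio

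Let $d$ denote distance in $H$, with corners still regarded as separate vertices. We first bound $d$ on arcs and then on arbitrary links.

**Lemma 8.** *Let $y=v-ae'-be''$ be a member of a lower fan of $v$ that is not a pit. If $y$ is the anchor or lies to its left in the fan, then $d(y,v)\le3a+b$. If $y$ is the anchor or lies to its right, then $d(y,v)\le a+3b$.*

*Proof.* By symmetry we consider the first case. Let the anchor be $v-a_0e'-b_0e''$, so that $a_0+b_0\le a+b$. By Lemma 3, $a$ increases and $b$ decreases as we move left along the fan. Go from $v$ to the anchor and then along the rim arcs to $y$, taking the shortcut at each pit. This is a path in $H$. By the triangle inequality, its length is at most
$$(a_0+b_0)+(a-a_0)+(b_0-b)=a-b+2b_0\le3a+b.\qquad\square$$

The *width* of a segment is the length of its projection on the $x$-axis. A segment within $60^\circ$ of the horizontal has length at most twice its width.

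**Lemma 9.** *If $pq$ is a rail, or if $p$ is a record in a side fan of $q$, then $d(p,q)$ is at most twice the width of $pq$.*

*Proof.* We use induction on the width. Consider a right fan of $x$. Along each of its rails, from $y_i$ to $y_j$, the coordinate $\beta$ increases while $\alpha+\beta$ decreases. So $y_j\in\overline C_2^{y_i}$. In particular, the rail is within $60^\circ$ of the horizontal and $y_j$ lies to the left of $y_i$.

Let $y$ be a record. Go from $x$ along the selected arc to $y_s$, and then back through the records to $y$. By Lemma 5, the second part consists of rails. Each segment of this walk moves to the right, so the widths add up to the width of $xy$. The rails have smaller width than $xy$, so the claim for $y$ follows by induction.

For a rail in $H$ the claim is immediate. By $(\ast)$, any other rail joins the apex of a fan to its first record, which is the case just treated. $\square$

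Consider a right slot of $x$, and let $(\alpha_j,\beta_j)$ be the coordinates of $y_j-x$. By Lemmas 4(a) and 8, a steep step satisfies
$$d(y_{j-1},y_j)\le3(\beta_j-\beta_{j-1}).$$
A flat step with $j\ge2$, where $y_j$ is not a record, is a rail. By Lemma 9, it satisfies
$$d(y_{j-1},y_j)\le2(\alpha_{j-1}-\alpha_j)-(\beta_j-\beta_{j-1}).\tag{1}$$
Hence, if $1\le i\le j$ and none of $y_{i+1},\dots,y_j$ is a record,
$$d(y_i,y_j)\le3(\beta_j-\beta_i)+2(\alpha_i-\alpha_j).\tag{2}$$
This also holds for $i=0$ when the step $(y_0,y_1)$ is steep. By Lemma 4(c), that step is steep whenever $x\to y_0$ is a candidate.

**Lemma 10.** *Let $y\to x$ be an arc with $y=x+\alpha e+\beta e'\in\overline C_1^x$. Then $d(x,y)\le10\alpha+9\beta$. If it is a rim arc, then $d(x,y)\le4\alpha+9\beta$.*

*Proof.* Write $y=y_j$, and let $y_h\to x$ be the first candidate with $h\ge j$. The steps from $y_j$ to $y_h$ are flat, so $\|xy_h\|\le\alpha+\beta$. By the selection rule, some selected arc $g$ of norm at most $\|xy_h\|$ equals $y_h\to x$ or shares a slot with it. We distinguish three cases.

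**Case (a): $g$ belongs to the fan of $y\to x$.** Let $y_i$ be the last record with $i\le j$. Then $\alpha_i+\beta_i\le\alpha+\beta$. For $j\le s$ this follows from the definition of records, and for $j>s$ it holds because $y_i\to x$ is $g$. Lemma 9 and (2) give
$$d(x,y)\le(2\alpha_i+\beta_i)+3(\beta-\beta_i)+2(\alpha_i-\alpha)\le4\alpha_i+3\beta-2\alpha\le2\alpha+7\beta .$$

**Case (b): $g$ is the arc $x\to y_0$.** The fan has no records, and the step $(y_0,y_1)$ is steep. Since $y_0\in C_2^x$, we have $-\beta_0<\alpha_0=\|xy_0\|\le\alpha+\beta$. By (2),
$$d(x,y)\le\alpha_0+3(\beta-\beta_0)+2(\alpha_0-\alpha)\le6\alpha_0+3\beta-2\alpha\le4\alpha+9\beta .$$

**Case (c): $g$ enters $y_h$ in the slot containing $y_h\to x$.** By Lemma 4(a), $h=m$. Put $v=y_m$ and $N=\alpha_m+\beta_m\le\alpha+\beta$.

Let $u=v-pe+qe''$ be the first member of the fan that contains $g$. It is no higher than the tail of $g$, so $q\le N$. It is also a record, so Lemma 9 gives $d(v,u)\le2p+q$.

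Since $v\to x$ is a candidate, the step $(x,u)$ in this left slot of $v$ is steep. By Lemma 4(a), $x$ is the rightmost member of a lower fan of $u$. We have
$$u-x=(N-p)\,e'+(p+q-\alpha_m)\,e'' .$$
Both coefficients are positive, so $p<N$. Using Lemma 8,
$$d(x,v)\le(N-p)+3(p+q-\alpha_m)+(2p+q)\le9N-3\alpha_m .$$

If the fan of $x$ has a selected arc, then that arc is not the last one, so it is followed by a steep step. Since the steps from $y_j$ to $y_m$ are flat, its index is less than $j$. In any case, none of $y_{j+1},\dots,y_m$ is a record. Summing (1), we obtain
$$d(x,y)\le9N-3\alpha_m+2(\alpha-\alpha_m)-(\beta_m-\beta)=4\alpha_m+8\beta_m+2\alpha+\beta\le10\alpha+9\beta .$$

For a rim arc, Lemma 4(d) shows that $h=j$ and that Case (c) cannot occur. $\square$

**Lemma 11.** *Every arc $q\to v$ of color 0 satisfies $d(q,v)\le9\|qv\|$.*

*Proof.* By Lemma 8, we may assume that $q=v-ae'-be''$ is a pit. By symmetry, we may also assume that it lies to the left of the anchor. Its right neighbor $p=q+\alpha e+\beta e'$ is not a pit, and it is the anchor or lies to the left of it. We have
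$$v-p=(a-\alpha-\beta)\,e'+(b+\alpha)\,e'',$$
so $\alpha+\beta<a$. Applying Lemma 8 to $p$ and Lemma 10 to the rim arc $p\to q$ gives
$$d(q,v)\le3(a-\alpha-\beta)+(b+\alpha)+4\alpha+9\beta=3a+b+2\alpha+6\beta\le9a+b.\qquad\square$$

We now pass from arcs to links. Let $w$ lie in a positive cone of $u$. The segment $uw$ divides $T_{uw}$ into two *halves*. The *route* of a half is the path from $u$ to $w$ along its other two sides. The *weight* of a route is 10 times the length of its horizontal part plus 9 times the length of the rest. The two weights are as follows.

- If $w-u=ae'+be''\in C_0$, they are $19a+9b$ and $9a+19b$.
- If $u-w=\alpha e+\beta e'\in\overline C_1$, they are $10\alpha+19\beta$ and $18\alpha+9\beta$.

Color 2 is symmetric to color 1. By Lemmas 10 and 11, if $u\to w$ is an arc, then $d(u,w)$ is at most the weight of either route. The next lemma is the induction of [5, Theorem 1], with weights in place of lengths.

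**Lemma 12.** *Let $uw$ be a link with $w$ in a positive cone of $u$. Then $d(u,w)$ is at most the larger of the two route weights. If one half of $T_{uw}$ has no point of $P$ in its interior, then $d(u,w)$ is at most the route weight of the other half.*

*Proof.* We use induction on $\|uw\|$. The statement holds for arcs, so let $u\to v_0$ be the arc in the subcone of $uw$, with $v_0\ne w$. Our argument works for arbitrary positive weights $\omega,\omega',\omega''$ on the directions $e,e',e''$. After a rotation and a reflection, we may therefore assume that $w\in C_0^u$ and that $v_0$ lies in the left half of $T_{uw}$.

Define two linear functions by
$$L(se''+te)=\omega''s+\omega t,\qquad R(se'-te)=\omega's+\omega t .$$
On $C_0$, they give the weights of the left and right routes. For $z=ae'+be''\in C_0$,
$$\frac{L(z)-R(z)}{a+b}=\omega''-\omega'+\omega\,\frac{a-b}{a+b},$$
and this quantity decreases as $z$ turns counterclockwise.

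Let $v_0,\dots,v_k=w$ be the chain of Lemma 1, let $Q$ be its polygon, and put $z_i=v_i-v_{i-1}$. The other vertices of the chain are higher than $v_0$, by the choice of $v_0$. The vectors $z_i$ turn counterclockwise, and their directions lie between $0^\circ$ and the direction of $w-u$. They have norm less than $\|uw\|$, because $v_{i-1}$ is interior to $T_{uw}$. Thus the induction hypothesis applies to each link of the chain.

Suppose that $z_i\in\overline C_1$. The lower half of the canonical triangle of this link has its third vertex at $v_{i-1}-se''=v_i-te'$, for some $s,t>0$. This point lies in the angle $v_0uw$ and on the same side of the line $v_{i-1}v_i$ as $u$. So the lower half lies in $Q$, and $d(v_{i-1},v_i)\le L(z_i)$.

Suppose that $z_i\in C_0$. Then $d(v_{i-1},v_i)\le\max\{L(z_i),R(z_i)\}$. The right half of the canonical triangle of this link lies in $T_{uw}$, to the right of the line $uv_0$, and on the same side of the line $v_{i-1}v_i$ as $u$. It is therefore covered by $Q$ and the right half of $T_{uw}$. If the latter has no point of $P$ in its interior, then $d(v_{i-1},v_i)\le L(z_i)$.

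We also have $d(u,v_0)\le L(v_0-u)$. If every link of the chain satisfies $d(v_{i-1},v_i)\le L(z_i)$, then summing gives $d(u,w)\le L(w-u)$. This proves the second statement, because the left half contains $v_0$.

Otherwise, let $j$ be the least index with $z_{j+1}\in C_0$ and $R(z_{j+1})>L(z_{j+1})$. The vectors $z_{j+2},\dots,z_k$ and $v_j-u$ lie in $C_0$, counterclockwise from $z_{j+1}$. So $R\ge L$ on all of them, and
$$d(u,w)\le L(v_j-u)+R(w-v_j)\le R(w-u).\qquad\square$$

**Theorem 1.** *The graph $\mathit{Vis}(P,S)$ has a plane $19.01$-spanner in which every vertex $v$ has degree at most $c(v)+4$.*

*Proof.* Glue the corners of each vertex back together in $H$. By Lemmas 6 and 7, the result is a plane subgraph of $\mathit{Vis}(P,S)$ with the stated degrees.

Let $uw$ be a link, and let $s$ and $t$ be its components along the two rays that bound its cone. Then $|uw|^2=s^2+st+t^2$, and the Cauchy–Schwarz inequality gives
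$$(As+Bt)^2\le\tfrac43\,(A^2-AB+B^2)\,|uw|^2 .$$
For the route weights, $\{A,B\}$ is $\{19,9\}$, $\{10,19\}$ or $\{18,9\}$. The corresponding values of $A^2-AB+B^2$ are $271$, $271$ and $243$. By Lemma 12,
$$d(u,w)\le\sqrt{1084/3}\;|uw|<19.01\,|uw| .\qquad\square$$

The paths we constructed never pass from one corner of a vertex to another. This yields a result in the setting of [11], where edges must avoid the interiors of polygonal obstacles.

**Corollary 2.** *Let the obstacles be pairwise disjoint simple polygons whose vertices belong to $P$. Then the visibility graph has a plane $19.01$-spanner of maximum degree 5.*

*Proof.* Take the sides of the polygons as constraints, and keep only the corners that lie outside the obstacles. No link joins such a corner to a corner inside an obstacle, so the distance bound is preserved. Each vertex keeps at most one corner, and a corner has at most five slots. $\square$

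## 6 A Lower Bound on the Maximum Degree

For $c=0$, the following bound is well known [12]. We combine that obstruction with points that can be reached cheaply through only one vertex.

**Theorem 3.** *For every $c\ge0$ and $t\ge1$, there are $P$ and $S$, with at most $c$ constraints at each vertex, such that every $t$-spanner of $\mathit{Vis}(P,S)$ has maximum degree at least $\max\{3,c+2\}$.*

*Proof.* Fix an integer $N>2t^2$. Take three rays from a point $o$ at mutual angles of $120^\circ$. The *base points* are $o$ and the points at distances $1,\dots,N$ from $o$ on each ray.

If $c\ge1$, attach $c$ constraints of length $10tN$ to each base point, and call their other endpoints *far*. For a base point on a ray, the constraints point almost exactly $60^\circ$ counterclockwise from that ray. For $o$, use one of these three directions. If the angles within each bundle are small enough, no two constraints cross, and consecutive base points on a ray see each other. In each of the $c-1$ thin angles of a bundle, put one *private point* at distance 1 from its base point. A private point sees only its base point and far points.

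Suppose that $G$ is a $t$-spanner with maximum degree less than $\max\{3,c+2\}$. A path of length at most $t$ that starts at a base point cannot reach a far point. So every private point is adjacent in $G$ to its base point, and it is a dead end for such paths. It follows that the subgraph $G'$ induced by the base points has maximum degree at most 2, and that consecutive base points on a ray are within distance $t$ in $G'$.

On each ray, take the first base point whose distance from $o$ in $G'$ is at least $N$. This distance is less than $N+t$, and the Euclidean distance of the point from $o$ is at least $N/t$. Among the shortest paths from $o$ to these three points, two start with the same edge. Since $G'$ has maximum degree 2, one of these paths is a prefix of the other, so their endpoints are less than $t$ apart. But these endpoints lie on different rays, so they are at least $\sqrt3\,N/t>2t$ apart, a contradiction.

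The contradiction has slack, so the argument survives a small perturbation of the points into general position. $\square$

## 7 Conclusion

Let $\Delta(c)$ be the least maximum degree for which plane spanners of bounded spanning ratio always exist when at most $c$ constraints meet at a vertex. We have shown that
$$\max\{3,c+2\}\le\Delta(c)\le c+4 .$$
In particular, the least $k$ for which $\Delta(c)\le c+k$ holds for all $c$ is either 3 or 4.

We conjecture that the lower bound is the true value, but we were not able to prove this. The case $c=0$ is the long-standing question of whether plane spanners of degree 3 always exist, and it remains open. A natural intermediate goal is the bound $c+3$ for $c\ge1$, which would follow if one slot could be left unused at every endpoint of a constraint. It would also be interesting to know how close to 6 the spanning ratio can be brought at degree $c+4$.
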